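\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\KK}{\mathbb K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\de}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title[Birkhoff's theorem in infinite dimensions]{A short proof of Birkhoff's embedding theorem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of I.~and D.~Belti\c t\u a that a locally convex nilpotent Lie algebra acts faithfully, by nilpotent operators, on the closed span of the translates of its continuous linear functionals. The proof rests on one degree count and Newton's interpolation formula. For algebras of class $N$ it lowers their exponent $2^{N-1}N+1$ to $N+1$.
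\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of I.~Belti\c t\u a and D.~Belti\c t\u a \cite[Th.~2.13]{BB15}, which answered a question of K.-H.~Neeb \cite{Ne06} by extending Birkhoff's embedding theorem to locally convex nilpotent Lie algebras. We keep their hypotheses and their representation, and obtain all their conclusions with a smaller exponent; see Theorem~\ref{main}.

The argument draws on several ideas that are familiar for finite-dimensional algebras and finitely generated groups:
\begin{itemize}
\item A nilpotent Lie algebra of class $N$ acts faithfully on its enveloping algebra truncated above weight $N$, by Birkhoff \cite{Bi37}; see also \cite[Th.~2.1]{BEdG09}. Jennings \cite{Je55} proved the analogue for torsion-free nilpotent groups. Thus the exponent $N+1$ is classical in those settings.
\item Dually, one can let the group act on polynomial functions; see \cite{Go76} and \cite[\S 50]{Et22}. In particular, Nickel \cite{Ni06} uses the module generated by the coordinate functions, and Gul and Wei\ss{} \cite{GW16} control that module by bounding the weights of the multiplication polynomials.
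\item Polynomial functions on a group can be described by the vanishing of iterated differences \cite{Le02}. For nilpotent Lie groups, the relation to derivatives and to exponential coordinates is studied in \cite{ALD20}.
\end{itemize}

For infinite dimensions, the recent monograph \cite[Notes on Sect.~15.1]{GN26} refers to \cite{BB15}, and we know of no other proof in that generality. The proof in \cite{BB15} passes to finite-dimensional subalgebras, computes the derived representation on words in two adjoint operators, orders and counts these words, and extends the result to all polynomials by the Leibniz rule. Unipotence of the group representation is deduced last.

We start from the group instead, and need none of those steps. A Baker-Campbell-Hausdorff product has total degree at most $N$, \emph{however many factors it has} (Lemma~\ref{degree}). Hence the representation $\lambda_G$ of \cite{BB15} is itself a polynomial of degree at most $N$ in the group variable. The operator $(\lambda_G(x)-\one)^{N+1}$ is an $(N+1)$-st difference of this polynomial, so it vanishes. Newton's formula then expresses $\de\lambda_G(x)$ as a finite combination of translations, which settles its existence, continuity and nilpotence together.

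The representation space, which goes back to \cite{BB11}, is taken from \cite{BB15}. So are the one-factor case of the degree count, the use of a central element to produce the constants, and the use of evaluation at $0$ for faithfulness. These arguments are repeated below, so no result of that paper is assumed. We also recover its application to Banach-Lie algebras, in Corollary~\ref{banach}.

\section{Main results}

\begin{notation}
The setting is that of \cite{BB15}.
\begin{itemize}
\item $\g$ is a Hausdorff locally convex Lie algebra over $\KK\in\{\mathbb R,\mathbb C\}$, with continuous bracket and topological dual $\g^*$. It is nilpotent of class $N\ge1$: the lower central series $\g^{(1)}=\g$, $\g^{(j+1)}=[\g,\g^{(j)}]$ satisfies $\g^{(N)}\ne\{0\}=\g^{(N+1)}$. So every iterated bracket with more than $N$ entries is zero.

\item $G=(\g,\ast)$ is the Lie group given by the Baker-Campbell-Hausdorff product
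\begin{equation}\label{bch}
x\ast y=x+y+\tfrac12[x,y]+\cdots,
\end{equation}
where the dots stand for a fixed finite linear combination of brackets in $x$ and $y$ with at least three entries. In particular $(sx)\ast(tx)=(s+t)x$.

\item For Hausdorff locally convex spaces $\Xc$ and $\Yc$, let $\Pc_N(\Xc,\Yc)$ be the space of continuous polynomials of degree at most $N$. These are the maps
\begin{equation}\label{poly}
p(v)=p_0+p_1(v)+p_2(v,v)+\dots+p_N(v,\dots,v)
\end{equation}
with $p_k\colon\Xc^k\to\Yc$ continuous and $k$-linear. We always take $p_k$ symmetric. Such maps are smooth and send bounded sets to bounded sets.

\item The space $\Cc(\g,\KK)$ of continuous functions and its subspaces carry the topology of uniform convergence on bounded sets. We put
$$(\lambda(x)\phi)(y)=\phi((-x)\ast y),\qquad
(\de\lambda(x)\phi)(y)=\frac{\de}{\de t}\Big|_{t=0}(\lambda(tx)\phi)(y),$$
the latter when the derivative exists. Then $\lambda$ is a representation of $G$ on $\Cc(\g,\KK)$. Each $\lambda(x)$ is continuous, since $y\mapsto(-x)\ast y$ preserves boundedness.

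\item $\End(\Yc)$ is the algebra of continuous linear operators on $\Yc$. As in \cite{BB15}, a representation of $G$ is called \emph{smooth} if all its orbit maps are smooth.
\end{itemize}
\end{notation}

\begin{remark}\label{standard}
We use three standard properties of polynomials (compare \cite{BS71}). They do not involve the Lie structure, and we include their proofs.

(a) \emph{The maps $p_k$ take values in the linear span of the range of $p$.}
Indeed, $k!\,p_k(v_1,\dots,v_k)$ is the coefficient of $t_1\cdots t_k$ in $p(t_1v_1+\dots+t_kv_k)$. Lagrange interpolation in each $t_i$ therefore gives
\begin{equation}\label{polar}
p_k(v_1,\dots,v_k)=\sum_{j\in\{0,\dots,N\}^k}c_j\,p(j_1v_1+\dots+j_kv_k),
\end{equation}
with rational numbers $c_j$ that depend neither on $p$ nor on the $v_i$.

(b) \emph{A continuous function $p$ that is the pointwise limit of a net in $\Pc_N(\Xc,\KK)$ belongs to $\Pc_N(\Xc,\KK)$.}
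Define $p_k$ by \eqref{polar}. It is continuous because $p$ is, while multilinearity and the identity \eqref{poly} pass to pointwise limits.

(c) \emph{If $F\in\Pc_N(\g\times\g,\KK)$, then $x\mapsto F(x,\cdot)$ belongs to $\Pc_N(\g,\Pc_N(\g,\KK))$.}
Writing $(x,y)=(x,0)+(0,y)$, we reduce to $F(x,y)=M(x,\dots,x,y,\dots,y)$, where $M$ is continuous and multilinear, $x$ occurs $k$ times, $y$ occurs $l$ times, and $k+l\le N$. For some constant $C$ and some continuous seminorm $q$ we have
$$|M(x_1,\dots,x_k,y,\dots,y)|\le C\,q(x_1)\cdots q(x_k)\,q(y)^l.$$
As $q$ is bounded on bounded sets, $M$ defines a continuous $k$-linear map from $\g^k$ to $\Pc_N(\g,\KK)$.
\qed
\end{remark}

The representation space is the closed linear subspace
$$\Fc_G=\overline{\spa}\,(\lambda(G)\g^*)\subseteq\Cc(\g,\KK).$$
Here is the degree count.

\begin{lemma}\label{degree}
For every $\phi\in\Fc_G$ and $r\ge1$, the function
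$(x_1,\dots,x_r)\mapsto\phi(x_1\ast\dots\ast x_r)$
belongs to $\Pc_N(\g^r,\KK)$.
\end{lemma}

\begin{proof}
By linearity and Remark~\ref{standard}(b), it is enough to treat $\phi=\lambda(-a)\xi$ with $a\in\g$ and $\xi\in\g^*$. The function is then $\xi(a\ast x_1\ast\dots\ast x_r)$. Repeated use of \eqref{bch} writes this product as a fixed linear combination of $a,x_1,\dots,x_r$ and their iterated brackets. The brackets with more than $N$ entries vanish, and each remaining term is a continuous polynomial of degree at most $N$ in $(x_1,\dots,x_r)$.
\end{proof}

Since $N+1\le 2^{N-1}N+1$, the next statement contains \cite[Th.~2.13]{BB15}.

\begin{theorem}\label{main}
The space $\Fc_G$ has the following properties.
\begin{enumerate}
\item\label{item1} It is a closed, $\lambda(G)$-invariant subspace of $\Pc_N(\g,\KK)$ containing the constants.
\item\label{item2} The operators $\lambda_G(x)=\lambda(x)|_{\Fc_G}$ define a faithful smooth representation $\lambda_G\colon G\to\End(\Fc_G)$, and $(\lambda_G(x)-\one)^{N+1}=0$ for all $x\in G$.
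\item\label{item3} The operators $\de\lambda_G(x)=\de\lambda(x)|_{\Fc_G}$ define a faithful Lie algebra representation $\de\lambda_G\colon\g\to\End(\Fc_G)$, and $\de\lambda_G(x)^{N+1}=0$ for all $x\in\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{item1} Lemma~\ref{degree} with $r=1$ gives $\Fc_G\subseteq\Pc_N(\g,\KK)$. The space is closed by definition, and it is invariant because each $\lambda(x)$ is continuous and preserves $\spa(\lambda(G)\g^*)$. Take $0\ne v\in\g^{(N)}$ and, by the Hahn-Banach theorem, $\xi\in\g^*$ with $\xi(v)=1$. Since $v$ is central, $\xi-\lambda(v)\xi$ is the constant function $1$.

\eqref{item2} Let $\phi\in\Fc_G$. By Lemma~\ref{degree} with $r=2$, the function $(x,y)\mapsto\phi((-x)\ast y)$ lies in $\Pc_N(\g\times\g,\KK)$. By Remark~\ref{standard}(c) and (a), the orbit map $p(x)=\lambda(x)\phi$ therefore lies in $\Pc_N(\g,\Fc_G)$, so it is smooth.

Fix $x\in\g$ and put $T=\lambda_G(x)-\one$. The map $f(t)=\lambda(tx)\phi$ is a polynomial of degree at most $N$ in $t\in\KK$. Write $\Delta f(t)=f(t+1)-f(t)$. From $\lambda((t+1)x)=\lambda(x)\lambda(tx)$ we get $\Delta^kf(t)=T^kf(t)$. Since $\Delta$ lowers degrees,
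$$T^{N+1}\phi=\Delta^{N+1}f(0)=0.$$

If $x\ne0$, choose $\xi\in\g^*$ with $\xi(x)=1$. Then
\begin{equation}\label{faithful}
(\lambda(tx)\xi)(0)=-t\qquad(t\in\KK),
\end{equation}
so $\lambda_G(x)\xi\ne\xi$. Thus $\lambda_G$ is faithful.

\eqref{item3} Newton's formula $f(t)=\sum_{k=0}^N\binom tk\Delta^kf(0)$, applied for every $\phi$, says that
\begin{equation}\label{newton}
\lambda_G(tx)=\sum_{k=0}^N\binom tk T^k\qquad(t\in\KK).
\end{equation}
Hence $\de\lambda_G(x)$ exists and is the coefficient of $t$ in \eqref{newton}, namely
\begin{equation}\label{log}
\de\lambda_G(x)=\sum_{k=1}^N\frac{(-1)^{k-1}}{k}\,T^k .
\end{equation}
This is a polynomial in $T$ without constant term. So it belongs to $\End(\Fc_G)$, and its $(N+1)$-st power is zero. By \eqref{faithful} it is nonzero when $x\ne0$.

It remains to see that $\de\lambda_G$ is a homomorphism. Expand the orbit map $p$ of $\phi$ as in \eqref{poly}. Then $\de\lambda_G(x)\phi=p_1(x)$, which is linear in $x$. For $x,z\in\g$, compare the coefficients of $st$ in $\lambda(sx)\lambda(tz)\phi=p((sx)\ast(tz))$, using \eqref{newton} on the left and \eqref{bch} on the right:
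$$\de\lambda_G(x)\,\de\lambda_G(z)\phi=\tfrac12p_1([x,z])+2p_2(x,z).$$
Exchange $x$ and $z$ and subtract. Since $p_2$ is symmetric, the result is
$[\de\lambda_G(x),\de\lambda_G(z)]\phi=p_1([x,z])=\de\lambda_G([x,z])\phi$.
\end{proof}

Formula \eqref{log} is the logarithm of the unipotent operator $\one+T$. The formal identity $\exp(\log(1+X))=1+X$ therefore gives
\begin{equation}\label{exp}
\lambda_G(x)=\sum_{k=0}^N\frac1{k!}\,\de\lambda_G(x)^k .
\end{equation}
These two formulas yield \cite[Cor.~2.14]{BB15}, again with the smaller exponent.

\begin{corollary}\label{banach}
Let $\g$ be a nilpotent Banach-Lie algebra of class $N$. Then $\Fc_G$ is a Banach space, on which $\g$ has a faithful bounded representation by nilpotent operators of index at most $N+1$. Every connected, simply connected Banach-Lie group with Lie algebra $\g$ has a faithful norm continuous representation on $\Fc_G$ by unipotent operators of index at most $N+1$.
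\end{corollary}

\begin{proof}
Such a group is determined up to isomorphism by its Lie algebra \cite[Ch.~III, \S6]{Bo89}, so we may take it to be $G$. Let $B$ be the closed unit ball of $\g$, and put $\|\phi\|=\sup_B|\phi|$ for $\phi\in\Fc_G$. Formula \eqref{polar} with $\|v_i\|\le N^{-2}$ bounds the norm of each multilinear form $\phi_k$ by a constant times $\|\phi\|$. So for every bounded set $S\subseteq\g$ there is a constant $C_S$ with
$$\sup\nolimits_S|\phi|\le C_S\|\phi\|\qquad(\phi\in\Fc_G).$$
Thus the norm defines the topology of $\Fc_G$. A Cauchy sequence converges uniformly on bounded sets to a continuous function, which lies in the closed subspace $\Fc_G$. Hence $\Fc_G$ is complete.

Taking $S=B\ast B$ gives $\|\lambda_G(x)\|\le C_S$ for all $x\in B$. By \eqref{log}, the linear map $\de\lambda_G$ is then bounded, and by \eqref{exp}, $\lambda_G$ is norm continuous. The other assertions are part of Theorem~\ref{main}.
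\end{proof}

\begin{remark}
For any $\g$ as in Theorem~\ref{main}, Lemma~\ref{degree} also gives
$$\de\lambda_G(x_0)\,\de\lambda_G(x_1)\cdots\de\lambda_G(x_N)=0\qquad(x_0,\dots,x_N\in\g).$$
Indeed, this product, applied to $\phi$ and evaluated at $y$, is the coefficient of $t_0\cdots t_N$ in $\phi((-t_Nx_N)\ast\dots\ast(-t_0x_0)\ast y)$, a polynomial of total degree at most $N$. By \eqref{exp}, also $(\lambda_G(x_0)-\one)\cdots(\lambda_G(x_N)-\one)=0$.

In this mixed form the number $N+1$ is optimal for every $\g$. If all products of $N$ operators of a representation of $\g$ vanish, then that representation annihilates $\g^{(N)}$ and is not faithful.
\qed
\end{remark}

\begin{thebibliography}{BEdG09}

\bibitem[ALD20]{ALD20}
G.~Antonelli, E.~Le Donne,
\emph{Polynomial and horizontally polynomial functions on Lie groups}.
arXiv:2011.13665.

\bibitem[BB11]{BB11}
I.~Belti\c t\u a, D.~Belti\c t\u a,
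\emph{Continuity of magnetic Weyl calculus}.
J. Funct. Anal. \textbf{260} (2011), 1944--1968.

\bibitem[BB15]{BB15}
I.~Belti\c t\u a, D.~Belti\c t\u a,
\emph{Faithful representations of infinite-dimensional nilpotent Lie algebras}.
Forum Math. \textbf{27} (2015), 255--267. Statement numbers refer to arXiv:1108.5563.

\bibitem[Bi37]{Bi37}
G.~Birkhoff,
\emph{Representability of Lie algebras and Lie groups by matrices}.
Ann. of Math. \textbf{38} (1937), 526--532.

\bibitem[BS71]{BS71}
J.~Bochnak, J.~Siciak,
\emph{Polynomials and multilinear mappings in topological vector spaces}.
Studia Math. \textbf{39} (1971), 59--76.

\bibitem[Bo89]{Bo89}
N.~Bourbaki,
\emph{Lie Groups and Lie Algebras. Chapters 1--3}.
Springer, Berlin, 1989.

\bibitem[BEdG09]{BEdG09}
D.~Burde, B.~Eick, W.~de Graaf,
\emph{Computing faithful representations for nilpotent Lie algebras}.
J. Algebra \textbf{322} (2009), 602--612. arXiv:0807.2345.

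\bibitem[Et22]{Et22}
P.~Etingof,
\emph{Lie groups and Lie algebras}.
arXiv:2201.09397.

\bibitem[GN26]{GN26}
H.~Gl\"ockner, K.-H.~Neeb,
\emph{Infinite-Dimensional Lie Groups}.
arXiv:2602.12362.

\bibitem[Go76]{Go76}
R.~W.~Goodman,
\emph{Nilpotent Lie Groups: Structure and Applications to Analysis}.
Lecture Notes in Math. \textbf{562}, Springer, Berlin, 1976.

\bibitem[GW16]{GW16}
F.~Gul, A.~Wei\ss,
\emph{On the dimension of matrix embeddings of torsion-free nilpotent groups}.
arXiv:1606.02247.

\bibitem[Je55]{Je55}
S.~A.~Jennings,
\emph{The group ring of a class of infinite nilpotent groups}.
Canad. J. Math. \textbf{7} (1955), 169--187.

\bibitem[Le02]{Le02}
A.~Leibman,
\emph{Polynomial mappings of groups}.
Israel J. Math. \textbf{129} (2002), 29--60.

\bibitem[Ne06]{Ne06}
K.-H.~Neeb,
\emph{Towards a Lie theory of locally convex groups}.
Jpn. J. Math. \textbf{1} (2006), 291--468.

\bibitem[Ni06]{Ni06}
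W.~Nickel,
\emph{Matrix representations for torsion-free nilpotent groups by Deep Thought}.
J. Algebra \textbf{300} (2006), 376--383.

\end{thebibliography}

\end{document}
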